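\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\quad}

\title{A sharp estimate for Turaev's norm on 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turaev defined a norm on the 1-cohomology of a finite 2-complex and bounded it
from below by Alexander-Fox norms of the fundamental group. We study the best
lower bound depending only on the group and the cohomology class. We express it
through actions on trees, show that it is not computable in general, and compare
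it with the Alexander-Fox norms of arbitrary linear representations. Our main
theorem determines this bound for the group of every compact orientable
3-manifold. It is the minimum of $\sum_j\max(b_1(S_j)-1,0)$ over the embedded
surfaces dual to the class, where the $S_j$ are the components of the surface.
It can exceed the Thurston norm and the Alexander-Fox norms by an arbitrary
amount.
\end{abstract}

\section*{Introduction}

Let $X$ be a finite 2-complex with void boundary and let $s\in H^1(X;\Z)$. Turaev
\cite{Tu1} defined $\|s\|_X$ as the least value of $-\chi$ on the graphs in $X$
dual to $s$. His main theorem bounds $\|s\|_X$ from below in terms of the
Alexander-Fox polynomials of $\pi=\pi_1(X)$ twisted by characters of
$\Tors H_1(X)$. He later extended the estimate to coefficients in skew polynomial
rings \cite{Tu2}.

The strongest possible estimate in terms of $\pi$ and $s$ is the minimum of
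$\|s\|_X$ over all $X$ with fundamental group $\pi$. Friedl, Silver and Williams
\cite{FSW2} call this minimum the Turaev complexity function. They proved that it
equals the Thurston norm $x_M(s)$ when $\pi$ is the group of an irreducible link
exterior $M$ in a rational homology sphere, and that it equals $x_M(s)+1$ for a
primitive fibered class on a closed 3-manifold $M\ne S^1\times S^2$. For a general
3-manifold they obtained the upper bound $x_M(s)+k$, where $k$ is the number of
closed components of a norm-minimizing surface. Related lower bounds for the edge
groups of splittings come from twisted Alexander polynomials \cite{FSW1} and from
$L^2$-Betti numbers \cite{FL}, \cite{JKS}. For a primitive class on a closed
irreducible 3-manifold none of these lower bounds exceeds $x_M(s)+1$, because the
same invariants also bound the Thurston norm from below.

Our main result gives the exact answer for all compact orientable 3-manifolds and
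all classes. If $\pi=\pi_1(M)$ then
$$\min_X\|s\|_X=\min_S\ \sum_j\max\,(b_1(S_j)-1,\,0),$$
where $S$ runs over the embedded surfaces in $M$ dual to $s$ and $S_j$ runs over
the components of $S$. Nothing is assumed about the boundary of $M$, its
irreducibility, or its Alexander polynomial. We give examples where the right hand
side is arbitrarily large for primitive classes of Thurston norm zero, and examples
where it is not attained by any norm-minimizing surface. So the earlier lower
bounds and the earlier upper bound can both be arbitrarily far from the true value.

The difficulty is to control the number of closed components of a surface together
with its Euler characteristic. We do this by folding a $\pi$-tree until its edge
groups can be reached by towers of double coverings, and then descending the
towers. The proof uses Gabai's theorem on singular surfaces. It does not use the
virtual fibering theorems on which the lower bound in \cite{FSW2} rests.

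Sections 1 and 2 deal with arbitrary finitely presented groups. We express the
best bound in terms of trees and show that it is not computable, which answers a
question from \cite[Sect.~2.2]{FSW2}. We also extend Turaev's inequality to all
linear representations, including those whose Alexander-Fox polynomial vanishes.
The main theorem is stated in Section 3 and proved in Section 4.

One consequence concerns hypersurfaces. Let $W$ be a closed manifold of any
dimension with $\pi_1(W)=\pi_1(M)$, and let $Y\subset W$ be a cooriented
hypersurface. Then $M$ contains an embedded surface $S$ dual to the same
homomorphism $\pi\to\Z$ and such that
$\sum_j\max(b_1(S_j)-1,0)\le\sum_j\max(b_1(Y_j)-1,0)$.

\section{Graphs on 2-complexes and actions on trees}

\noindent{\bf 1.1\quad The norm}\quad
We write $a^+=\max(a,0)$. The symbol $b_i$ stands for a rational Betti number, and
$\rk A$ is the least number of generators of a group $A$. For a compact polyhedron
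$Y$ with components $Y_j$, set
$$\chi_-(Y)=\sum_j(-\chi(Y_j))^+,\qquad \kappa(Y)=\sum_j(b_1(Y_j)-1)^+ .$$
These numbers agree if $Y$ is a graph. If $Y$ is an orientable surface, then
$\kappa(Y)-\chi_-(Y)$ is the number of its closed components of positive genus.
Norms are homogeneous and may be degenerate.

By a {\sl 2-complex} we mean a connected finite 2-complex with void boundary in the
sense of \cite[Sect.~1.1]{Tu1}. A compact connected 2-dimensional polyhedron is of
this kind if each of its points lies in an embedded open 2-disc. A graph
$\Gamma\subset X$ is {\sl regular} if it has a neighborhood $\Gamma\times[-1,1]$
with $\Gamma=\Gamma\times0$. Intersection with a cooriented regular graph defines a
class $s_\Gamma\in H^1(X)=H^1(X;\Z)$, and
$$\|s\|_X=\min\{\chi_-(\Gamma)\ :\ s_\Gamma=s\}.$$
This function extends to a norm on $H^1(X;\R)$. A {\sl 2-complex for} a group
$\pi$ is a 2-complex $X$ with an isomorphism $\pi_1(X)\cong\pi$. We use the
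isomorphism to identify $H^1(X)$ with $H^1(\pi)=\Hom(\pi,\Z)$.

\head{1.2\quad Trees}
We use the theory of groups acting on trees as in \cite{Se}. Let $\pi$ be a
finitely presented group and $s\in H^1(\pi)$. An {\sl $s$-tree} is a tree $T$ with
an action of $\pi$ and an integer valued {\sl height} $h$ on the vertices such that

(i) the heights of adjacent vertices differ by $1$, and $h(gv)=h(v)+s(g)$ for all
$g\in\pi$ and all vertices $v$;

(ii) there are finitely many orbits of edges, and the stabilizer $A_e$ of each edge
$e$ is finitely generated.

We orient the edges in the direction of increasing height. The action preserves
these orientations, and $s$ vanishes on all stabilizers. Set
$$r_\pi(s)=\min_T\sum_e(\rk A_e-1)^+,\qquad b_\pi(s)=\min_T\sum_e(b_1(A_e)-1)^+,$$
where $T$ runs over the $s$-trees and $e$ runs over representatives of the orbits
of edges. Clearly $b_\pi(s)\le r_\pi(s)$. For similar complexities of splittings,
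see \cite{FSW1}, \cite{JKS}.

Let $W$ be a 2-complex or a compact connected manifold with $\pi_1(W)=\pi$. Let
$Y\subset W$ be a cooriented regular graph, respectively a cooriented proper
hypersurface, dual to $s$. The tree dual to the preimage of $Y$ in the universal
covering of $W$ is an $s$-tree. Its orbits of edges correspond to the components
$Y_j$ of $Y$, and the stabilizers are the images of the groups $\pi_1(Y_j)$. Hence
$$r_\pi(s)\le\sum_j(\rk\pi_1(Y_j)-1)^+,\qquad b_\pi(s)\le\kappa(Y).\eqno(1.a)$$

\head{1.3\quad Lemma}{\sl
Every 2-complex $X$ for $\pi$ satisfies $\|s\|_X\ge r_\pi(s)$, and equality holds
for some $X$.}

\begin{proof}
The inequality follows from (1.a). For the equality we adapt constructions of
\cite{BS} and \cite{FSW2}. Take an $s$-tree $T$ realizing $r_\pi(s)$ and view $\pi$
as the fundamental group of the graph of groups $T/\pi$. The vertex groups $G_v$
are finitely generated, since $\pi$ and the edge groups are. Choose finite
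generating sets for them. Choose $n_e=\max(\rk A_e,1)$ generators for each edge
group.

The usual presentation of $\pi$ has these generators of the $G_v$ and finitely many
stable letters. Its relations are those of the $G_v$, together with $n_e$ relations
for each edge $e$ which identify the two images of the generators of $A_e$. As
$\pi$ is finitely presented, we may discard all but finitely many relations of the
$G_v$.

Let $X_v$ be a finite connected simplicial 2-complex, not a point, whose group is
presented by the generators of $G_v$ and the retained relations. Attach the
boundary of a tetrahedron along each edge of $X_v$. Let $\Gamma_e$ be a wedge of
$n_e$ circles. Join the two ends of $\Gamma_e\times[-1,1]$ to the appropriate $X_v$
by simplicial mapping cylinders of maps representing the two images of the
generators of $A_e$. By van Kampen's theorem the result is a 2-complex $X$ for
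$\pi$. The graph $\bigcup_e\Gamma_e\times0$ is regular and dual to $s$. Therefore
$\|s\|_X\le\sum_e(n_e-1)=r_\pi(s)$.
\end{proof}

\head{1.4\quad Lemma}{\sl
Let $\pi$ be the free product of finitely presented groups $\pi_1,\dots,\pi_k$ and
let $s_i$ be the restriction of $s$ to $\pi_i$. Then
$\sum_ib_{\pi_i}(s_i)\le b_\pi(s)$.}

\begin{proof}
Let $T$ be an $s$-tree and $e$ an edge of $T$. The $\pi_i$-orbits in $\pi e$
correspond to the double cosets $A_eg\pi_i$, and their stabilizers are isomorphic
to the groups $A_e\cap g\pi_ig^{-1}$. By Kurosh's theorem, for suitable
representatives $g$, the group $A_e$ is the free product of all these groups (for
all $i$) and a free group. So these groups are finitely generated and
$$\sum_{i,g}(b_1(A_e\cap g\pi_ig^{-1})-1)^+\le(b_1(A_e)-1)^+ .$$
Being finitely generated, $\pi_i$ preserves a subtree of $T$ with finite quotient.
This subtree is an $s_i$-tree. Summing over the $\pi$-orbits of edges gives the
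lemma.
\end{proof}

\head{1.5\quad The best bound is not computable}
Suppose that $s$ is primitive and $K=\Ker s$ is finitely generated. We claim that
$r_\pi(s)=(\rk K-1)^+$. The action of $\pi$ on a line gives the inequality $\le$.
Let $T$ be any $s$-tree. If $K$ fixed no vertex, it would have a unique minimal
invariant subtree, with finite quotient. This subtree would be $\pi$-invariant and
of bounded height, which is impossible. So the fixed subtree of $K$ is non-empty.
It is $\pi$-invariant, hence contains an edge, and the stabilizer of this edge is
$K$. This proves the claim.

Now let $P$ be a finitely presented group, $\pi=(P*\Z)\times\Z$, and let $s$ be the
projection to the last factor. By Grushko's theorem $r_\pi(s)=\rk P$. Triviality of
$P$ is undecidable by the Adian-Rabin theorem. So no algorithm decides, from a
presentation of $\pi$ and the class $s$, whether $\min_X\|s\|_X=0$. In contrast,
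$\|s\|_X$ is computable for each given $X$, see \cite[Sect.~1.6]{Tu1}.

\section{Twisted Alexander-Fox norms}

By Lemma 1.3, the bound $r_\pi(s)$ is at least as strong as Turaev's. In this
section we compare it with a larger family of Alexander-Fox norms. The method is
the Mayer-Vietoris argument of \cite{Ha}, \cite[Sect.~3]{Tu2} and \cite{FK}. This
section is not used in the proof of the main theorem.

\head{2.1\quad The polynomials}
Let $G=H_1(\pi)/\Tors H_1(\pi)$ and let $\rho:\pi\to GL_d(F)$ be a representation
over a field $F$. An element $g\in\pi$ with image $\bar g\in G$ acts on $F[G]^d$ as
$\bar g\rho(g)$. Set $\mathcal A^\rho=H_1(\pi;F[G]^d)$. Let
$\Delta^\rho=\sum_{g\in G}c_gg\in F[G]$ be the order of the torsion submodule of
$\mathcal A^\rho$. This polynomial is never zero. It defines a norm
$$\|s\|^\rho=\max\{s(g)-s(g')\ :\ c_gc_{g'}\ne0\}.$$
We call $\rho$ {\sl nondegenerate} if $\mathcal A^\rho$ is a torsion module.

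Turaev's polynomial attached to a character $\sigma$ of $\Tors H_1(\pi)$ is the
order of $\mathcal A^\rho$, where $\rho$ is a one-dimensional complex
representation extending $\sigma$. It equals $\Delta^\rho$ if $\rho$ is
nondegenerate and vanishes otherwise. For these $\rho$, part (1) of the next
theorem is \cite[Theorem 3.1]{Tu1}.

\head{2.2\quad Theorem}{\sl
Let $X$ be a 2-complex for $\pi$ and let $s\in H^1(\pi)$ be primitive.

{\rm(1)} If $\rho$ is nondegenerate, then
$$\|s\|_X\ge r_\pi(s)\ge(\|s\|^\rho-\varepsilon)/d.$$
Here $\varepsilon=0$ if $\rk G\ge2$, and $\varepsilon=\dim_FH_0(\Ker s;F^d)$ if
$\rk G=1$.

{\rm(2)} Let $m$ be the least value of $\|\cdot\|_X$ on the non-zero integral
classes. For every $\rho$,
$$\|s\|_X\ge\frac m{m+1}\cdot\frac{\|s\|^\rho}d .$$}

\begin{proof}
Write $G=G_0\times\langle t\rangle$ with $s(G_0)=0$ and $s(t)=1$. Let $K$ be the
field of fractions of $F[G_0]$. The ring $\Lambda=K[t^{\pm1}]$ is a localization of
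$F[G]$ and a principal ideal domain. Hence
$\|s\|^\rho=\dim_K\Tors H_1(X;\Lambda^d)$.

By \cite[Lemma 4.4]{Tu1} there are disjoint connected cooriented regular graphs
$\Gamma_i\subset X$ with connected complement $N$, and integers $w_i\ge1$, such
that $s=\sum w_is_{\Gamma_i}$ and $\|s\|_X=\sum w_i\chi_-(\Gamma_i)$. Since $s$
vanishes on $N$ and on the $\Gamma_i$, the Mayer-Vietoris sequence has the form
$$\cdots\to\bigoplus_iH_q(\Gamma_i;K^d)\otimes_K\Lambda
\xrightarrow{\ \eta_q\ }H_q(N;K^d)\otimes_K\Lambda\to H_q(X;\Lambda^d)\to\cdots$$
On the $i$-th summand, $\eta_q=a_i-t^{w_i}a'_i$ with $K$-linear maps $a_i,a_i'$.
For $q=0$ these maps are onto. Set $\beta_i=\dim H_0(\Gamma_i;K^d)\le d$, so that
$\dim H_1(\Gamma_i;K^d)=d\chi_-(\Gamma_i)+\beta_i$.

The module $\Ker\eta_0$ is free. So the torsion of $H_1(X;\Lambda^d)$ is that of
$\Coker\eta_1$. Its order divides a non-zero minor of $\eta_1$, or is $1$ if
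$\eta_1=0$. Estimating the degree of such a minor, we get
$$\|s\|^\rho\le d\,\|s\|_X+\sum_iw_i\beta_i .$$
Each class $s_{\Gamma_i}$ is non-zero, so $\chi_-(\Gamma_i)\ge m$ and
$m\sum w_i\beta_i\le d\|s\|_X$. This proves (2).

If $\rho$ is nondegenerate, then $\eta_0$ is injective and
$\sum_i\beta_i\le\dim H_0(N;K^d)\le\min_i\beta_i$. So either all $\beta_i$ vanish,
or there is only one graph, its weight is $1$, and $a_1,a_1'$ are isomorphisms for
$q=0$. In both cases
$$\sum_iw_i\beta_i\le\dim_K\Coker\eta_0=\dim_KH_0(\Ker s;K^d).$$
The last number is $\varepsilon$. This is clear if $\rk G=1$. If $\rk G\ge2$, there
is $g\in\Ker s$ with $\bar g\ne1$, and then $\bar g\rho(g)-1$ is invertible over
$K$. Thus $d\|s\|_X\ge\|s\|^\rho-\varepsilon$ for every $X$, and (1) follows from
Lemma 1.3.
\end{proof}

\head{2.3\quad Examples}
Let $X_0$ be the 2-complex of the presentation $\langle x,y:x^2y^q\rangle$ with odd
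$q\ge3$. A generator of $H^1(X_0)$ has norm $q-2$, and the Alexander polynomial
$\Delta$ has span $q-1$, see \cite[Sect.~1.8, 2.4]{Tu1}. For $X=X_0\vee X_0$ and
the trivial one-dimensional $\rho$ we have $m=q-2$ and
$\Delta^\rho=\Delta(t_1)\Delta(t_2)$. So
$$\|(a,b)\|_X=m(|a|+|b|),\qquad\|(a,b)\|^\rho=(m+1)(|a|+|b|).$$
Here (2) is an equality, while Turaev's polynomial is zero. Starting instead from
$\langle x,y:xyx^{-1}y^{-2}\rangle$, we get $\|\cdot\|_X=0$ and
$\Delta^\rho=(t_1-2)(t_2-2)$ over $\Q$. Both examples show that (1) can fail for
degenerate $\rho$.

\section{Main theorem}

Let $M$ be a compact connected orientable 3-manifold, possibly with boundary.
Surfaces in 3-manifolds are properly embedded and cooriented; they may be
disconnected or empty. For $s\in H^1(M)$ set
$$x_M(s)=\min_S\chi_-(S),\qquad\kappa_M(s)=\min_S\kappa(S),$$
where $S$ runs over the compact surfaces in $M$ dual to $s$. Thus $x_M$ is the
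Thurston norm \cite{Th}, and $x_M\le\kappa_M$.

\head{3.1\quad Theorem}{\sl
Let $M$ be a compact connected orientable 3-manifold, $\pi=\pi_1(M)$ and
$s\in H^1(\pi)$. Then
$$b_\pi(s)=r_\pi(s)=\kappa_M(s).$$
Consequently, every 2-complex $X$ for $\pi$ satisfies
$$\|s\|_X\ge\kappa_M(s),\eqno(3.a)$$
and for each $s$ there is an $X$ for which {\rm(3.a)} is an equality.}

\medskip
The proof occupies Section 4. The theorem shows that $\min_X\|s\|_X=x_M(s)$ if and
only if some norm-minimizing surface dual to $s$ has no closed component of
positive genus. This is always so for link exteriors in rational homology spheres,
where closed surfaces are dual to zero. We thus recover the main theorem of
\cite{FSW2}, without its irreducibility assumption. In general no single $X$ gives
equality for all $s$, because $r_\pi$ need not satisfy the triangle inequality
\cite{FSW2}.

\head{3.2\quad Corollary}{\sl
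Let $W$ be a compact connected manifold with $\pi_1(W)=\pi_1(M)$. Every cooriented
proper compact hypersurface $Y\subset W$ dual to $s$ satisfies
$\kappa(Y)\ge\kappa_M(s)$.}

\medskip
This follows from (1.a) and the equality $b_\pi(s)=\kappa_M(s)$.

\head{3.3\quad Corollary}{\sl
{\rm(1)} If $s$ is primitive and $b_1(\Ker s)<\infty$, then
$x_M(s)\le r_\pi(s)\le x_M(s)+1$. If in addition $M$ is closed and irreducible,
then $r_\pi(s)=x_M(s)+1$.

{\rm(2)} Suppose that $b_1(M)\ge2$ and that the Alexander polynomial of $\pi$ is
non-zero. Then $x_M$ is the largest norm on $H^1(\pi;\R)$ which is majorated by
$\|\cdot\|_X$ for all 2-complexes $X$ for $\pi$.}

\begin{proof}
(1) By \cite[Lemma 1.2]{Tu2}, some norm-minimizing surface dual to $s$ consists of
parallel copies of $k$ disjoint connected surfaces with connected complement. Then
$s$ factors through an epimorphism onto a free group of rank $k$. If $k\ge2$, the
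group $\Ker s$ maps onto a free group of infinite rank. So $k=1$, and there is only
one copy since $s$ is primitive. Hence $\kappa_M(s)\le x_M(s)+1$. If $M$ is closed
and irreducible, every surface dual to $s$ has a closed component of positive
genus, so that $\kappa_M(s)\ge x_M(s)+1$.

(2) By (3.a), $x_M\le\|\cdot\|_X$ for all $X$. Let $\nu$ be any norm with this
property. The primitive classes outside finitely many hyperplanes satisfy
$b_1(\Ker s)<\infty$, see \cite[Sect.~4.5, Claim 1]{Tu1}. For these classes
$\nu(s)\le x_M(s)+1$. Every ray in $H^1(\pi;\R)$ is a limit of rays through such
classes tending to infinity. By homogeneity and continuity, $\nu\le x_M$.
\end{proof}

\head{3.4\quad Examples}
Let $n\ge3$. By \cite{My}, a handlebody of genus 2 contains an $n$-component link
whose exterior $N$ is irreducible, has incompressible boundary, and has no
essential annuli or tori. The boundary of $N$ consists of a surface $F$ of genus 2
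and tori $F_1,\dots,F_n$. The double $M=N\cup\bar N$ is closed and irreducible. Let
$s_i\in H^1(M)$ be dual to $F_i$ cooriented out of $N$. The classes $s_i$ form part
of a basis of $H^1(M)$, and $x_M$ vanishes on their span. An incompressible surface
in $M$ without spheres can be isotoped so that $\partial N$ cuts it into pieces
none of which is a disc or an annulus. In particular every torus in $M$ is dual to
$0$ or to some $\pm s_i$.

(1) Let $s=ws_1-s_2$ with $w\ge1$. We claim that $\kappa_M(s)=w+1$. Parallel copies
of $F_1$ and $F_2$ give the inequality $\le$. Let $S$ be any surface dual to $s$.
Compressing $S$ and discarding spheres does not increase $\kappa$, so we may put
$S$ in the position just described. Each piece is then a torus or has $\chi<0$.
Hence there are at most $\kappa(S)$ pieces. Take a loop which runs in $N$ from
$F_2$ to $F_1$, returns in $\bar N$, and crosses each piece at most once. The value
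of $s$ on it is $w+1$. So $\kappa(S)\ge w+1$.

Thus $\|s\|_X\ge w+1$ for every 2-complex $X$ for $\pi_1(M)$, and this is sharp.
The class $s$ is primitive and $x_M(s)=0$. By \cite{FK}, $\|s\|^\rho=0$ for all
nondegenerate $\rho$.

(2) Let $s=s_1+\dots+s_n$. This class is dual to $F$, and $\kappa(F)=3$. A surface
dual to $s$ and consisting of spheres and tori has at least $n$ tori. Therefore
$\min_X\|s\|_X=\kappa_M(s)=3$, whereas every norm-minimizing surface has
$\kappa\ge n$.

\section{Proof of Theorem 3.1}

The main task is to turn an $s$-tree into an embedded surface. We first enlarge the
edge groups (Lemma 4.2) and find efficient surfaces in the corresponding coverings
of $M$ (Lemma 4.4). We then make their projections to $M$ embedded and disjoint
(Lemmas 4.6 and 4.7). The final surfaces still lift to the same coverings, and this
bounds the number of their closed components.

\head{4.1\quad Preliminaries on subgroups}
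A subgroup $A$ of a group $B$ is {\sl dense} in $B$ if $H_1(A;\Q)\to H_1(B;\Q)$ is
onto. Equivalently, every homomorphism $B\to\Q$ vanishing on $A$ is zero. A
subgroup $A\subset\pi$ is {\sl saturated} if every subgroup $B\ne A$ of the form
$\langle A,\Phi\rangle$ with finite $\Phi\subset\pi$ has a subgroup of index 2
containing $A$.

The next lemma uses Stallings folds as in \cite{BF}. A related improvement of
splittings, governed by $L^2$-Betti numbers, is used in \cite{JKS}.

\head{4.2\quad Lemma}{\sl
Let $T^0$ be an $s$-tree. There are $s$-trees $T^n$ and equivariant
height-preserving simplicial surjections $T^0\to T^1\to T^2\to\cdots$, bijective on
orbits of edges, with the following property. Let $e$ be an edge of $T^0$ and let
$A^n_e$ be the stabilizer of its image in $T^n$. Then $b_1(A_e^n)\le b_1(A_e^0)$
for all $n$, and the group $A_e=\bigcup_nA^n_e$ is saturated.}

\medskip
The direct limit $T$ of the $T^n$ is a tree satisfying condition (i) of Sect.~1.2.
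Its edge stabilizers are the groups $A_e$. They need not be finitely generated.

\begin{proof}
We denote an edge and its images by the same letter. List the pairs $(e,\Phi)$,
where $e$ is an edge of $T^0$ and $\Phi\subset\pi$ is finite, so that each pair
occurs infinitely often. Suppose that $T^n$ is constructed and $(e,\Phi)$ is the
next pair. Put $A'=\langle A^n_e,\Phi\rangle$. If $\Phi$ fixes an endpoint $v$ of
$e$ in $T^n$ and $A^n_e$ is dense in $A'$, form $T^{n+1}$ by identifying the
oriented edges $ge$ and $gae$ for all $g\in\pi$, $a\in A'$. Otherwise put
$T^{n+1}=T^n$.

The edges $ge$ and $gae$ share the vertex $gv$. So each single identification is a
fold or is void, and $T^{n+1}$ is a direct limit of trees, hence a tree. The height
descends to it since $s(A')=0$. The stabilizer of $e$ becomes $A'$, and the
stabilizers of edges in other orbits do not change. By density,
$b_1(A')\le b_1(A_e^n)$. It remains to prove saturation.

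\medskip\noindent{\bf Claim}\quad{\sl
If a finite set $\Phi$ fixes an endpoint of an edge $e$ of $T$ and $A_e$ is dense
in $\langle A_e,\Phi\rangle$, then $\Phi\subset A_e$.}

\medskip
Density means that a positive power of each element of $\Phi$ is the product of an
element of $A_e$ and commutators in $\langle A_e,\Phi\rangle$. These identities
involve finitely many elements of $A_e$. So both hypotheses hold in $T^n$ for all
large $n$. The pair $(e,\Phi)$ is treated at such a stage, and the claim follows.

Now let $B=\langle A_e,\Phi\rangle$, with $\Phi$ finite, have no subgroup of index
2 containing $A_e$. We must show that $B=A_e$. The cokernel of
$H_1(A_e)\to H_1(B)$ is finitely generated and does not map onto $\Z/2$. So it is
finite, and $A_e$ is dense in $B$. Let $U$ be the smallest subtree of $T$
containing $Be$. It is the union of the $B$-translates of the finite subtree
spanned by $e$ and $\Phi e$, so the graph $U/B$ is finite. This graph is a tree,
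because the epimorphism $B\to\pi_1(U/B)$ kills $A_e$.

Let $v$ be a vertex of $U$ lying over a leaf of $U/B$, and let $e'$ be an edge of
$U$ at $v$. Write $B_v$ and $B_{e'}$ for their stabilizers in $B$. Then
$B=C*_{B_{e'}}B_v$, where $C$ contains a conjugate of $A_e$. A homomorphism
$B_v\to\Q$ vanishing on $B_{e'}$ extends by zero on $C$. The extension vanishes on
$A_e$ and is therefore zero. So $B_{e'}$ is dense in $B_v$. Further, $B$ is
generated by $C$ and a finite set, which may be taken to be a subset $\Psi$ of
$B_v$. The normal form theorem for amalgams gives
$B_v=\langle B_{e'},\Psi\rangle$. It follows that $A_{e'}$ is dense in
$\langle A_{e'},\Psi\rangle$. By the claim, $B_v=B_{e'}$.

Hence $e'$ is the only edge of $U$ at $v$, and the minimality of $U$ forces
$e'\in Be$. The tree $U/B$ has at least two leaves, and we have shown that they all
lie on the image of $e$. So both endpoints of $e$ have valence one in $U$. Thus
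$U=e$ and $B=A_e$.
\end{proof}

\head{4.3\quad Preliminaries on cuts}
In Sect.~4.3--4.7 we assume that $M$ is oriented and irreducible, that its
boundary is incompressible (possibly empty), and that $\pi=\pi_1(M)$ is infinite.
Then $M$ is aspherical and $\pi$ is torsion-free. For $A\subset\pi$ put
$M_A=\tilde M/A$, where $\tilde M$ is the universal covering. The manifold $M_A$ is
aspherical, has incompressible boundary, and is irreducible \cite{MSY}. We shall
use two known theorems.

\medskip
{\sl The relative core theorem} \cite{McC}. Let $N$ be a connected 3-manifold with
finitely generated fundamental group and let $P\subset\partial N$ be a compact
subsurface. There is a compact connected 3-submanifold $C\subset N$ such that
$C\cap\partial N=P$ and $\pi_1(C)\to\pi_1(N)$ is an isomorphism.

\medskip
{\sl Gabai's theorem} \cite[Corollary 6.18]{Ga}. Let $N$ be a compact oriented
3-manifold. If a class in $H_2(N)$ is represented by a map of a closed oriented
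surface $R$, then it is represented by an embedded closed oriented surface $Z$ with
$\chi_-(Z)\le\chi_-(R)$. The same follows for non-compact $N$ by passing to a
compact submanifold.

\medskip
A {\sl cut} in $M_A$ is a 3-dimensional submanifold $H$, closed as a subset, whose
frontier $\Fr H$ is a compact properly embedded surface. We coorient $\Fr H$ into
$H$ and denote its class in $H_2(M_A,\partial M_A)$ by $[\Fr H]$. Two cuts are
{\sl equivalent} if they agree outside a compact set. Their frontiers are then
homologous. Let $x(H)$ be the least value of $\chi_-$ on the frontiers of the cuts
equivalent to $H$.

\head{4.4\quad Lemma}{\sl
Let $A\subset A'\subset\pi$, where $A$ is finitely generated and has infinite index
in $\pi$. Let $H\subset M_A$ and $H'\subset M_{A'}$ be cuts such that the covering
$M_A\to M_{A'}$ takes $[\Fr H]$ to $[\Fr H']$. Then
$$x(H')+b_2(A)\le(b_1(A)-1)^+ .$$}

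\begin{proof}
We first represent $[\Fr H]$ by a compact surface $R\subset M_A$ with
$$\chi_-(R)+b_2(A)\le(b_1(A)-1)^+ .\eqno(4.a)$$
If $A=1$, then $M_A$ is contractible and its boundary components are simply
connected. So $H_2(M_A,\partial M_A)=0$ and we take $R=\emptyset$.

Let $A\ne1$. Let $P\subset\partial M_A$ consist of annular neighborhoods of those
boundary circles of $\Fr H$ which are essential in $M_A$. The other circles bound
discs in $\partial M_A$, so $[\Fr H]$ comes from $H_2(M_A,P)$. Take a core $C$ with
$C\cap\partial M_A=P$. A sphere in $\partial C$ misses $P$ and bounds a ball, which
does not contain $C$ since $A\ne1$. Add these balls to $C$.

Now $C$ is irreducible. Indeed, a sphere in $C$ bounds a ball $D\subset M_A$. The
group $\pi_1(C\cap D)$ injects into $\pi_1(C)$ and dies in $M_A$, so it is trivial.
Hence $C\cap D$ is bounded by spheres, and $D\subset C$. It follows that $C$ is
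aspherical and $C\subset M_A$ is a homotopy equivalence. In particular $[\Fr H]$ is
represented by a relative cycle $z$ in $(C,P)$.

Let $L$ be a compact set containing $C$, $\Fr H$, and a homology between $\Fr H$
and $z$. A path in $M_A\setminus C$ with endpoints outside $L$ has intersection
number zero with $\Fr H$. So for each component $Y$ of $M_A\setminus C$, the set
$Y\setminus L$ lies in $H$ or is disjoint from $H$. Let $H_+$ be the closure of the
union of the components of the first kind. Both $H_+$ and $H_+\cup C$ are cuts
equivalent to $H$. Their frontiers $R_+$ and $R_-$ are disjoint, and
$\partial C=R_+\cup P\cup R_-$. No component of $R_\pm$ is a sphere, and none is a
disc since $\partial P$ is essential. As $\partial C\ne\emptyset$, we have
$b_3(C)=0$ and
$$\chi_-(R_+)+\chi_-(R_-)=-\chi(\partial C)=-2\chi(C)=2\,(b_1(A)-1-b_2(A)).$$
So one of $R_+$, $R_-$ satisfies (4.a).

It remains to show that $x(H')\le\chi_-(R)$. Put $N=M_{A'}$ and let
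$N\cup\bar N$ be its double (a disjoint union if $\partial N=\emptyset$). Double
the map $R\to N$ and apply Gabai's theorem. We get a homologous embedded closed
surface $Z\subset N\cup\bar N$ with $\chi_-(Z)\le2\chi_-(R)$. Make $Z$ transversal
to $\partial N$. Surgeries along innermost discs in $\partial N$ remove the circles
of $Z\cap\partial N$ that are inessential in $\partial N$, and do not increase
$\chi_-$. Since $\partial N$ is incompressible, the two halves of $Z$ then have no
disc components. Hence $\chi_-(Z\cap N)+\chi_-(Z\cap\bar N)=\chi_-(Z)$. Both
$Z\cap N$ and the suitably oriented mirror image of $Z\cap\bar N$ represent
$[\Fr H']$. One of them, $Z'$, has $\chi_-(Z')\le\chi_-(R)$.

Every loop has intersection number zero with $Z'$. So there is a locally constant
function $u:N\setminus Z'\to\Z$ which increases by $1$ across $Z'$. Outside a
compact set containing a homology between $Z'$ and $\Fr H'$, the function $u$
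differs from the characteristic function of $H'$ by a constant. Normalize this
constant to zero. The closure of $\{u\ge1\}$ is then a cut equivalent to $H'$, and
its frontier is a union of components of $Z'$. Thus $x(H')\le\chi_-(R)$.
\end{proof}

\head{4.5\quad Preliminaries on patterns}
From now on the edges of trees are oriented and group actions preserve the
orientations. For a set $E$ of edges of a tree $U$, let $U[E]$ be the tree obtained
by contracting all edges not in $E$.

Let a subgroup $B\subset\pi$ act on $U$. A {\sl $B$-pattern in $U$} is a pair
$(\Sigma,f)$ of the following kind. Here $\Sigma\subset\tilde M$ is the preimage of
a compact surface in $M_B$, and $f$ is a locally constant $B$-equivariant map from
$\tilde M\setminus\Sigma$ to the vertices of $U$. The values of $f$ on the two
sides of each component of $\Sigma$ must be the two endpoints of an edge. This edge
is the {\sl label} of the component, and its orientation gives the coorientation.
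The {\sl complexity} of the pattern is $\chi_-(\Sigma/B)$.

Let $e$ be an edge with stabilizer $A\subset B$, and let $\Sigma_e$ be the union of
the components labelled by $e$. The closure of the set where $f$ lies on the
positive side of $e$ projects to a cut in $M_A$, the {\sl cut of the pattern at
$e$}. Its frontier is $\Sigma_e/A$. The covering $M_A\to M_B$ maps this frontier
homeomorphically onto the part of $\Sigma/B$ labelled by the orbit $Be$.

If $\pi$ acts on $U$, then a $\pi$-pattern in $U$ exists. To get one, take an
equivariant map $\tilde M\to U$ transversal to the midpoints of the edges, and let
$\Sigma$ be the preimage of the midpoints, see \cite[Sect.~2.3]{CS}.

\head{4.6\quad Lemma}{\sl
Let $B\subset\pi$ act on a tree $U$ whose edges are partitioned into two sets
$E_1,E_2$. Let $B'\subset B$ be a subgroup of index 1 or 2 preserving both sets.
For $i=1,2$ let $(\Sigma_i,f_i)$ be a $B'$-pattern in $U[E_i]$. Suppose that the
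elements of $B\setminus B'$, if any, exchange the two sets and the two patterns.
Let $\Omega$ be a $B$-invariant open set containing $\Sigma_1\cup\Sigma_2$. Then
there is a $B$-pattern $(\Sigma,f)$ in $U$ such that $\Sigma\subset\Omega$,
$$\chi_-(\Sigma/B')\le\chi_-(\Sigma_1/B')+\chi_-(\Sigma_2/B'),\eqno(4.b)$$
and $f(z)=v$ whenever $z\notin\Omega$ and $v$ is a vertex of $U$ projecting to both
$f_1(z)$ and $f_2(z)$.}

\begin{proof}
All modifications below take place in $\Omega$. Put $S_i=\Sigma_i/B'$. If
$B'\ne B$, let $\tau$ be the covering involution of $M_{B'}$, so that
$S_2=\tau S_1$. After a small isotopy, $S_1$ and $S_2$ meet transversely in circles
and proper arcs. (If $B'\ne B$, make the immersion $S_1\to M_B$ self-transversal.)

\medskip
{\sl Step 1: removing discs.} Call a disc $D$ in one of the two surfaces
{\sl trivial} if it meets the other surface in a single component $c$ of
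$S_1\cap S_2$, and $\partial D$ is either $c$ or the union of $c$ and an arc in
$\partial M_{B'}$. Let, say, $D\subset S_2$ be trivial. Choose a thin product
$D\times[-1,1]$ meeting $S_1$ in $c\times[-1,1]$ and $S_2$ in $D=D\times0$. In
$S_1$ replace $c\times[-1,1]$ by $D\times\{\pm1\}$. On each lift of the product to
$\tilde M$, give $f_1$ the value that it has on the other side of the lift of
$c\times[-1,1]$. This yields a new $B'$-pattern and removes $c$ from the
intersection. The surgery does not increase $\chi_-(S_1)$. We keep any spheres and
discs that it creates.

If $B'\ne B$, we perform the surgery along $\tau D$ at the same time. This is
possible because $D\cap\tau D=c\cap\tau c$ and $\tau c\ne c$. Indeed, the free
involution $\tau$ preserves no arc. If it preserved the contractible circle $c$,
then $c/\tau$ would represent an element of order two in $\pi$. After finitely many
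surgeries there are no trivial discs.

\medskip
{\sl Step 2: combining the two maps.} For vertices $p,q$ of $U$, let $n_i$ be the
number of edges from $E_i$ in the segment $[p,q]$. Let $\mu(p,q)$ be the vertex of
this segment at distance $n_2$ from $p$ and $n_1$ from $q$. If $p$ moves across an
edge of $E_2$, then $\mu(p,q)$ does not change. If $p$ moves across an edge of
$E_1$, then $\mu(p,q)$ moves to an adjacent vertex. The same holds for $q$ with
$E_1$ and $E_2$ exchanged. So $\mu(p,q)$ depends only on the images of $p$ in
$U[E_1]$ and of $q$ in $U[E_2]$. Moreover $\mu(v,v)=v$, and $g\mu(p,q)$ equals
$\mu(gp,gq)$ for $g\in B'$ and $\mu(gq,gp)$ for $g\in B\setminus B'$.

Hence $f=\mu(f_1,f_2)$ is a locally constant $B$-equivariant map on the complement
of $\Sigma_1\cup\Sigma_2$. It takes the required values outside $\Omega$. When a
point crosses one of the two surfaces, the value of $f$ moves to an adjacent
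vertex.

\medskip
{\sl Step 3: smoothing.} The values of $f$ on the four quadrants around a component
of $\Sigma_1\cap\Sigma_2$ form a closed path of length four in a tree. So some pair
of opposite quadrants carries a single value. If both pairs do, choose the pair
whose value is the initial vertex of the edge joining the two values. Smooth the
intersection so as to join the two quadrants of the pair. This rule is
$B$-invariant, and we obtain a $B$-pattern $(\Sigma,f)$ in $U$.

The surface $S=\Sigma/B'$ arises from $S_1\amalg S_2$ by cutting along circles and
arcs and regluing. So $\chi(S)=\chi(S_1)+\chi(S_2)$. Suppose that a sphere or disc
component of $S$ contains a seam of this gluing. An innermost circular seam, or an
outermost arc if there are no circular seams, cuts off a trivial disc. This
contradicts Step 1. So the sphere and disc components of $S$ are unchanged
components of $S_1$ and $S_2$. Since $\chi_-$ is obtained from $-\chi$ by adding
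$2$ for each sphere and $1$ for each disc, (4.b) follows.
\end{proof}

The next lemma is a tower argument. Its models are the proof of Dehn's lemma by
Papakyriakopoulos, in the form given by Shapiro and Whitehead \cite{SW}, and the
use of towers in \cite{FHS}.

\head{4.7\quad Lemma}{\sl
Let $(\Sigma^0,f^0)$ be a $\pi$-pattern in a tree $T$. Let $e$ be an edge whose
stabilizer $A$ is saturated, and let $H\subset M_A$ be the cut of the pattern at
$e$. Then there is a $\pi$-pattern in $T[\pi e]$ of complexity at most $x(H)$.}

\begin{proof}
For $A\subset B\subset\pi$ put $T_B=T[Be]$ and $\Sigma_B=B\Sigma^0_e$. The map
$f^0$ induces a $B$-pattern $(\Sigma_B,f_B)$ in $T_B$. If $\Sigma_e^0=\emptyset$,
then $(\Sigma_\pi,f_\pi)$ is the required pattern. Assume that
$\Sigma^0_e\ne\emptyset$.

Choose a cut $H'$ equivalent to $H$ with $\chi_-(\Fr H')=x(H)$. Choose a connected,
relatively compact open subset of $M_A$ which contains both frontiers and outside
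which $H$ and $H'$ agree. Let $O\subset\tilde M$ be its preimage. Then
$O\subset AD$ for a compact set $D$. Therefore the family $\{gO\}_{g\in\pi/A}$ is
locally finite, and the set
$$J=\{g\in\pi\ :\ gO\cap O\ne\emptyset\}$$
is a finite union of double cosets $AgA$. Note that $A\subset J$.

Call a subgroup $B\supset A$ {\sl good} if there is a $B$-pattern $(\Sigma,f)$ in
$T_B$ of complexity at most $x(H)$ such that $\Sigma\subset BO$ and $f=f_B$ outside
$BO$. The cut $H'$ shows that $A$ is good. We shall prove that every $B\supset A$
is good. The case $B=\pi$ gives the lemma.

\medskip\noindent{\bf Claim 1}\quad{\sl
Let $B\supset A$ and $C=\langle B\cap J\rangle$. If $C$ is good, then $B$ is good.}

\medskip
The open sets $gCO$ with $g\in B/C$ are pairwise disjoint, by the definition of
$C$. Consider the subgraph of $T_B$ formed by the edges in $Ce$, and let $U$ be its
component containing $e$. Each component of $O$ meets $\Sigma^0_e$. It can meet
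$g\Sigma^0_e\subset gO$ with $g\in B$ only if $g\in C$. So the values of $f_B$ on
$O$ lie in $U$. For $g\in B\cap J$, the values of $f_B$ on the non-empty open set
$O\cap gO$ lie in $U\cap gU$, whence $gU=U$. Thus $U$ is $C$-invariant and its
edges are exactly those of $Ce$. The projection $T_B\to T_C$ therefore identifies
$U$ with $T_C$. Under this identification $f_B=f_C$ on $CO$.

Let $(\Sigma,f)$ be a pattern showing that $C$ is good, and regard $f$ as taking
values in $U$. Define $f'(gz)=gf(z)$ for $g\in B$, $z\in CO\setminus\Sigma$, and
put $f'=f_B$ outside $BO$. The set $\Sigma\cup\Sigma_C\cup\{f\ne f_C\}$ is closed
in $\tilde M$ and lies in $CO$. Its translates by $B/C$ form a locally finite
disjoint family, and $f'=f_B$ outside their union. So $(B\Sigma,f')$ is a
$B$-pattern in $T_B$. Since $B\Sigma/B\cong\Sigma/C$, it shows that $B$ is good.

\medskip\noindent{\bf Claim 2}\quad{\sl
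If $B'\supset A$ is good and has index 2 in $B$, then $B$ is good.}

\medskip
Pick $g\in B\setminus B'$. Since the stabilizer of $e$ lies in $B'$, the edges of
$T_B$ are partitioned into $E_1=B'e$ and $E_2=gE_1$. Apply Lemma 4.6, with
$\Omega=BO$, to a pattern showing that $B'$ is good and to its translate by $g$.
Outside $BO$ both maps are projections of $f_B$. So the resulting pattern
$(\Sigma,f)$ has $f=f_B$ there. The surface $\Sigma/B'$ consists of two copies of
$\Sigma/B$, distinguished by their labels. By (4.b),
$2\chi_-(\Sigma/B)\le2x(H)$. This proves Claim 2.

\medskip
We now use induction on the number of double cosets $AgA$ in $B\cap J$. Let
$C=\langle B\cap J\rangle$. If $C=A$, then $B$ is good by Claim 1. Otherwise, as
$C$ is generated by $A$ and a finite set, it has a subgroup $C'\supset A$ of index
2. This subgroup misses at least one of the double cosets in $B\cap J$, because
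they generate $C$. By induction $C'$ is good. Then $C$ is good by Claim 2, and $B$
is good by Claim 1.
\end{proof}

\head{4.8\quad Proof of Theorem 3.1}
A compact connected orientable surface has $\rk\pi_1=b_1$. So (1.a) gives
$b_\pi(s)\le r_\pi(s)\le\kappa_M(s)$. In view of Lemma 1.3, it remains to prove
$$\kappa_M(s)\le b_\pi(s).\eqno(4.c)$$
This is obvious for $s=0$. Assume that $s\ne0$, so that $\pi$ is infinite.

\medskip\noindent{\bf Case 1}\quad{\sl $M$ is irreducible and $\partial M$ is
incompressible.}

\medskip
Let $T^0$ be an $s$-tree realizing $b_\pi(s)$, and let $e_1,\dots,e_k$ represent
its orbits of edges. Let $T^n$ and $T$ be the trees given by Lemma 4.2. Denote the
stabilizers of $e_i$ in these trees by $A_i^n$ and $A_i$. They lie in $\Ker s$, so
they have infinite index in $\pi$.

Choose a $\pi$-pattern in $T^0$. It induces patterns in $T^n$ and in $T$ with the
same surface. Let $H_i^n\subset M_{A_i^n}$ and $H_i\subset M_{A_i}$ be their cuts
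at $e_i$. The maps of trees are bijective on orbits of edges. So $\Fr H^n_i$ and
$\Fr H_i$ project homeomorphically onto the same cooriented surface in $M$, and the
covering $M_{A^n_i}\to M_{A_i}$ maps the first homeomorphically onto the second. By
Lemmas 4.4 and 4.2,
$$x(H_i)+b_2(A_i^n)\le(b_1(A_i^n)-1)^+\le(b_1(A^0_i)-1)^+$$
for all $n$. Homology commutes with direct limits, so
$b_2(A_i)\le\sup_nb_2(A^n_i)$. Summing over $i$, we obtain
$$\sum_i\bigl(x(H_i)+b_2(A_i)\bigr)\le b_\pi(s).\eqno(4.d)$$

Lemma 4.7 provides, for each $i$, a $\pi$-pattern in $T[\pi e_i]$ of complexity at
most $x(H_i)$. We combine these patterns one at a time by Lemma 4.6, taking
$B=B'=\pi$, $\Omega=\tilde M$ and $U=T[\pi e_1\cup\dots\cup\pi e_j]$ for
$j=2,\dots,k$. The result is a $\pi$-pattern $(\Sigma,f)$ in $T$ such that the
surface $S=\Sigma/\pi\subset M$ satisfies $\chi_-(S)\le\sum_ix(H_i)$. The
intersection number of $\Sigma$ with a path from $z$ to $gz$ is
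$h(f(gz))-h(f(z))=s(g)$. Hence $S$ is dual to $s$.

We have $S=S_1\amalg\dots\amalg S_k$, where $S_i$ lifts homeomorphically to the
frontier $\hat S_i$ of a cut in $M_{A_i}$. Suppose that a component of
$M_{A_i}\setminus\hat S_i$ has compact closure disjoint from $\partial M_{A_i}$.
Move it to the other side of the cut. This deletes from $\hat S_i$ a non-empty
null-homologous union of components. Delete their images from $S$. The surface $S$
remains embedded and dual to $s$, and $\chi_-(S)$ does not grow. After finitely
many steps there are no such complementary components.

The closed components of $\hat S_i$ are now linearly independent in
$H_2(M_{A_i};\Q)$. To see this, triangulate $M_{A_i}$ so that $\hat S_i$ is a
subcomplex, and suppose that a linear combination of the closed components bounds a
finite 3-chain. The coefficients of this chain are constant on each component of
$M_{A_i}\setminus\hat S_i$. They vanish on a component which has non-compact
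closure or meets the boundary. So the chain is zero, and so is the combination.

Thus $S_i$ has at most $b_2(M_{A_i})=b_2(A_i)$ closed components. By (4.d),
$$\kappa_M(s)\le\kappa(S)\le\chi_-(S)+\sum_ib_2(A_i)\le b_\pi(s).$$

\medskip\noindent{\bf Case 2}\quad{\sl $M$ is arbitrary.}

\medskip
By the prime decomposition theorem and the loop theorem, $M$ contains a finite
system of disjoint spheres and proper discs with the following property. Cutting
$M$ along the system and capping off all boundary spheres gives irreducible
manifolds $M_1,\dots,M_l$ with incompressible boundary. The group $\pi$ is the free
product of the groups $\pi_1(M_j)$ and a free group. Let $s_j\in H^1(M_j)$ be the
restriction of $s$.

By Case 1, $s_j$ is dual to a surface $S_j\subset M_j$ with
$\kappa(S_j)\le b_{\pi_1(M_j)}(s_j)$; we take $S_j=\emptyset$ if $s_j=0$. Isotope
$S_j$ off the capping balls and the copies of the cutting discs. Then the $S_j$
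become disjoint surfaces in $M$. The difference between $s$ and the class dual to
their union vanishes on every piece of the decomposition. So this difference is
dual to a union of parallel copies of the cutting spheres and discs. Adding these
copies does not change $\kappa$. By Lemma 1.4,
$$\kappa_M(s)\le\sum_jb_{\pi_1(M_j)}(s_j)\le b_\pi(s).$$
This proves (4.c) and the theorem. \qed

\end{document}
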